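\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\d{{\rm d}}\def\e{{\rm e}}
\def\vv{\varepsilon}\def\nn{\nabla}\def\<{\langle}\def\>{\rangle}
\def\Hess{{\rm Hess}}\def\Tr{{\rm Tr}\,}\def\Cov{{\rm Cov}}
\def\cH{\mathcal H}\def\cI{\mathcal I}

\title{\bf From One-Dimensional Marginals to Log-Sobolev, Super Poincar\'e and Entropy-Cost Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\R^d$ with curvature bounded below by $-K$. We prove that if its one-dimensional marginals are subgaussian with a parameter $a$ such that $Ka^2\le c$, then the log-Sobolev and Talagrand inequalities hold with constant $Ca^2$. Here $c,C>0$ are universal. This is a dimension-free form of Wang's criterion, and it takes the recent solution of Bizeul's conjecture beyond log-concave measures. As an application, for every $K$ and $\delta\in(1,2)$, the $L^{2/(2-\delta)}$-transportation cost inequality and the corresponding super Poincar\'e inequality are characterized by the tails of linear functions, with constants independent of $d$.
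\end{abstract}

\section{Introduction}

Let $\mu(\d x)=\e^{V(x)}\d x$ be a probability measure on $\R^d$, where $V\in C^2(\R^d)$ and
\begin{equation}\label{K}-\Hess_V\ge -K\end{equation}
for some $K\ge0$. For a probability measure $\nu=f\mu$, put $H(\nu|\mu)=\mu(f\log f)$ and $I(\nu|\mu)=\mu(|\nn f|^2/f)$. Let $W_p$ be the $L^p$-Wasserstein distance for the Euclidean metric.

According to Wang \cite{W97,W01}, the log-Sobolev inequality holds as soon as $\mu(\e^{\lambda|\cdot|^2})<\infty$ for some $\lambda>K/2$, and this threshold is optimal \cite{CW}. The counterpart for lighter tails is \cite[Corollary 1.2]{W08}. For $\delta\in(1,2)$ and $\theta=2/(2-\delta)$, the super Poincar\'e inequality
\begin{equation}\label{SP}
\mu(f^2)\le r\mu(|\nn f|^2)+\exp[c(1+r^{-1/\delta})]\,\mu(|f|)^2,\qquad r>0,
\end{equation}
and the entropy-cost inequality
\begin{equation}\label{T}W_\theta(\nu,\mu)^\theta\le CH(\nu|\mu)\end{equation}
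are both equivalent to $\mu(\e^{\lambda|\cdot|^\theta})<\infty$ for some $\lambda>0$.

The constants in these results depend on an exponential moment of $|\cdot|$. They therefore grow with $d$, even for the standard Gaussian measure. E.~Milman \cite{M10,M12} removed the dimension by assuming concentration of all Lipschitz functions, a hypothesis which is usually verified by proving a functional inequality first.

One would like to test linear functions only. For $K=0$, Bizeul \cite{B} conjectured that subgaussian marginals imply a dimension-free log-Sobolev inequality. A proof was recently given in the preprint \cite{OA}; see also \cite{LZ} for related work based on Bayesian estimation. The analogous statement for the Poincar\'e inequality is the Kannan-Lov\'asz-Simonovits (KLS) conjecture, which has also been proved; see \cite{BKL} and references within. Both conjectures concern log-concave measures, and the second is false for every $K>0$ (Example 1.1 below).

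In this paper we show that for the log-Sobolev inequality, linear functions suffice under negative curvature as well.

\begin{thm}\label{T1.1}
There exist universal constants $c,C>0$ with the following property. Assume $(\ref{K})$ and
\begin{equation}\label{SG}
\mu\big(\e^{\<z,\cdot-m\>}\big)\le\e^{a^2|z|^2/2},\qquad z\in\R^d,
\end{equation}
where $m$ is the mean of $\mu$. If $Ka^2\le c$, then for every probability measure $\nu\ll\mu$,
$$H(\nu|\mu)\le Ca^2I(\nu|\mu),\qquad W_2(\nu,\mu)^2\le Ca^2H(\nu|\mu).$$
\end{thm}

Conversely, $H\le\frac{a^2}2I$ implies (\ref{SG}) by Herbst's argument. So the theorem determines the log-Sobolev constant up to a universal factor. The first consequence is Wang's criterion with the distance replaced by linear functions.

\begin{cor}\label{C1.2}
There exist universal $C_0,C>0$ with the following property. Assume $(\ref{K})$ and
$$b:=\sup_{|v|=1}\log\mu\big(\e^{\lambda\<v,\cdot\>^2}\big)<\infty\quad\text{for some }\lambda>C_0K.$$
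Then
\begin{equation}\label{DEF}
H(\nu|\mu)\le\frac C\lambda I(\nu|\mu)+Cb,\qquad
W_2(\nu,\mu)^2\le\frac C\lambda\big(H(\nu|\mu)+b\big).
\end{equation}
Moreover, $H(\nu|\mu)\le C(b)\lambda^{-1}I(\nu|\mu)$, where $C(b)$ depends only on $b$.
\end{cor}

By \cite{CW}, the restriction on $\lambda$ is necessary up to the value of $C_0$. For tails lighter than Gaussian it disappears, and we obtain a dimension-free version of the equivalence in \cite{W08}.

\begin{cor}\label{C1.3}
Assume $(\ref{K})$ for an arbitrary $K\ge0$. Let $\delta\in(1,2)$ and $\theta=2/(2-\delta)$. The following are equivalent, and the constants in each statement depend only on $K$, $\delta$ and the constants in any other one:
\begin{enumerate}
\item[$(1)$] the Poincar\'e inequality and $(\ref{SP})$ hold;
\item[$(2)$] $(\ref{T})$ holds;
\item[$(3)$] for some $\lambda>0$, $\mu(\exp[\lambda|F-\mu(F)|^\theta])\le2$ for all $1$-Lipschitz $F$;
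\item[$(4)$] the inequality in $(3)$ holds for all $F=\<v,\cdot\>$ with $|v|=1$.
\end{enumerate}
\end{cor}

The new implication here is from (4) to (3); the others follow from known results.

\paragraph{Example 1.1.} Let $d=1$ and $V(x)=c_\alpha-(1+x^2)^{\alpha/2}$ with $\frac12\le\alpha<1$. Then (\ref{K}) holds with $K=1-\alpha$, and the variance is bounded uniformly in $\alpha$. But $\mu$ has no exponential moment, so the Poincar\'e inequality fails. Thus the KLS bound does not survive any amount of negative curvature.

\paragraph{Example 1.2.} Let $V(x)=c+\frac12\<Qx,x\>-\sum_iU(x_i)$, where $Q$ is symmetric with nonnegative entries. Assume that $U\in C^2(\R)$ is even, $U(t)/t^2\to\infty$, and $U'$ is convex on $[0,\infty)$. The Griffiths and GHS inequalities \cite{EMN} give (\ref{SG}) with $a^2=\chi:=|\Cov(\mu)|_{\rm op}$. Hence the log-Sobolev constant is comparable to $\chi$, uniformly in the number of spins, whenever $|Q|_{\rm op}\le U''(0)+c/\chi$. In comparison, $\mu$ is log-concave only if $|Q|_{\rm op}\le U''(0)$.

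\

The proof uses neither \cite{OA} nor the KLS bound. It is by contradiction and gives no numerical values for $c$ and $C$. If the theorem fails, an optimal transport yields a vector-valued function which has small energy but cannot be estimated from a limited amount of information. We show that, for nearly optimal such functions, the same is true of the gradient. Repeated differentiation gives a symmetric tensor field, and from it we construct a function which contradicts the optimality.

Iterating the gradient of an extremal function to obtain almost symmetric tensors is an idea of Song and Zhang from their work on the KLS conjecture; see \cite{BKL}. Gaussian observations go back in this context to stochastic localization \cite{E}, and the heat flow computations are of the kind used in \cite{KP,CCSW}. Lemma \ref{L3.6} is suggested by the monogamy of quantum correlations. We know only the statements of \cite{OA} and the setting of \cite{LZ}, and make no claim that the method is new when $K=0$.

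In Section 2 we collect facts on the heat flow and Gaussian observations. The main estimate is proved in Section 3, and the above results are deduced in Section 4.

\section{Heat flow and Gaussian observations}

We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_{\rm op}$ for the Hilbert-Schmidt, trace and operator norms, and $\|\cdot\|=(\E|\cdot|^2)^{1/2}$. The derivative index of $\nn h$ is its column index, and $*$ denotes the transpose. The conditional mutual information is denoted by $J(\Lambda;X|\Xi)$. Probability spaces are enlarged when needed.

In this section $0<\vv\le\frac12$, $V$ is smooth with bounded Hessian, and
\begin{equation}\label{2.1}
\Hess_V\le\vv,\qquad\mu(\e^{\<z,\cdot\>})\le\e^{\vv|z|^2/2},\quad z\in\R^d.
\end{equation}
Let $0\le P\le1$ be a symmetric matrix. Integrating (\ref{2.1}) against a Gaussian vector gives $\mu(\e^{|P\cdot|^2/(4\vv)})\le\det(1-P^2/2)^{-1/2}\le\e^{|P|^2/2}$. Hence the entropy inequality implies
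\begin{equation}\label{2.2}
\Big|\int x\,\d\nu\Big|^2\le2\vv H(\nu|\mu),\qquad
\int|Px|^2\d\nu\le4\vv H(\nu|\mu)+2\vv|P|^2.
\end{equation}

For $s\in(0,1]$, let $\gamma_s=N(0,s\,{\rm Id})$ and $\mu_s=\mu*\gamma_s=\e^{V_s}\d x$. The probability measure $\mu_{s,y}(\d x)\propto\e^{-|x-y|^2/(2s)}\mu(\d x)$ has curvature at least $s^{-1}-\vv$. So
\begin{equation}\label{2.3}
0\le S_s(y):=s^{-1}\Cov(\mu_{s,y})=1+s\Hess_{V_s}(y)\le(1-\vv s)^{-1}.
\end{equation}
In particular, $\Hess_{V_s}\le2\vv$.

By \cite[Theorem 2.3 and Corollary 2.4]{F}, a measure with curvature at least $\alpha>0$ has a symmetric Stein kernel between $0$ and $\alpha^{-1}$. Thus there are symmetric matrices $0\le T_s(x,y)\le1+2\vv$ such that
\begin{equation}\label{2.4}
\Cov_{\mu_{s,y}}(x,\phi)=s\int T_s(x,y)\nn\phi(x)\,\mu_{s,y}(\d x).
\end{equation}
To make a measurable choice in $y$, take the kernel of least $L^2$-norm among those with these properties.

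Let $X$ be a square integrable vector in $\R^d$, and let $\Xi$ be a random variable in a Polish space. Fix $\sigma\in(0,1]$ and an independent Brownian motion $B_t$. Define
$$X_0=X,\qquad\d X_t=\d B_t+1_{\{t>\sigma\}}\nn V_{2\sigma-t}(X_t)\,\d t,\qquad0\le t<2\sigma.$$
This is the heat flow, followed by the time reversal of the heat flow of $\mu$. It carries $\mu$ to $\mu_{(t)}:=\mu_{t\wedge(2\sigma-t)}$. Let $f_t(\cdot,\Xi)\mu_{(t)}$ be the law of $X_t$ given $\Xi$, and put
$$u_t=\nn\log f_t,\qquad\cH(t)=\E\log f_t,\qquad\cI(t)=\|u_t\|^2.$$
Here and below functions are evaluated at $(X_t,\Xi)$. Replacing $\Xi$ by $(\Xi,\Lambda)$ increases $\cH(t)$ by $J(\Lambda;X_t|\Xi)$.

\begin{lem}\label{L2.1} Assume $\cH(0)<\infty$.

$(a)$ If $\cI(0)<\infty$, then $u_t=\E[Tu_0|X_t,\Xi]$ with $T=T_{t\wedge\sigma}(X_0,X_{t\wedge\sigma})$.

$(b)$ Let $g$ be a square integrable vector such that $(g,X,\Xi)$ is independent of the Brownian motion, and let $g_t=\E[g|X_t,\Xi]$. Then $\cH$ is continuous at $0$, and the following hold in integrated form on $(0,2\sigma)$:
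\begin{gather}
\cH'=-\tfrac12\cI,\qquad\frac{\d}{\d t}\|g_t\|^2=-\|\nn g_t\|^2,\label{2.5}\\
\cI'=-\|\nn u_t\|^2+2\cdot1_{\{t<\sigma\}}\E\,\Hess_{V_t}(u_t,u_t).\label{2.6}
\end{gather}

$(c)$ For any $\Lambda$ jointly distributed with $(X_t,\Xi)$,
$$\big\|\E[u_t|\Xi,\Lambda]\big\|^2\le\frac{8\vv}{(t\wedge\sigma)^2}\big(\cH(0)+J(\Lambda;X_t|\Xi)\big).$$
\end{lem}

\begin{proof}
For $t\le\sigma$, differentiating the Gaussian kernel gives
\begin{equation}\label{2.7}
tu_t=\E[X|X_t,\Xi]-\int x\,\mu_{t,X_t}(\d x).
\end{equation}
So (a) follows from (\ref{2.4}) with $\phi=f_0$. For $t>\sigma$ we have $f_t=f_\sigma*\gamma_{t-\sigma}$, and hence $u_t=\E[u_\sigma|X_t,\Xi]$. This proves (a).

Given $\Xi$, the time reversal of $X_t$ has generator
$$\mathcal L_t=\tfrac12\Delta+\<u_t+1_{\{t<\sigma\}}\nn V_t,\nn\>.$$
A direct calculation shows that $\partial_t-\mathcal L_t$ maps $\log f_t$, $g_t$ and $u_t$ to $-\frac12|u_t|^2$, $0$ and $1_{\{t<\sigma\}}\Hess_{V_t}u_t$ respectively. It\^o's formula in reversed time gives (\ref{2.5}) and (\ref{2.6}).

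The localization in this argument is removed by Doob's inequality. Indeed, $g_t$ and $(u_t)_{t\ge\sigma}$ are reversed $L^2$-martingales, and (\ref{2.7}) is such a martingale minus a Lipschitz function of $X_t$. Continuity at $0$ follows from data processing and lower semicontinuity of the entropy.

To prove (c), first let $t\le\sigma$. Given $(X_t,\Xi,\Lambda)$, sample $X^1$ from the law of $X$ given $(X_t,\Xi)$, and $X^2$ from $\mu_{t,X_t}$. By data processing, the law of each $X^i$ given $(\Xi,\Lambda)$ has mean entropy at most $\cH(0)+J(\Lambda;X_t|\Xi)$ relative to $\mu$. Since $t\E[u_t|\Xi,\Lambda]=\E[X^1-X^2|\Xi,\Lambda]$, the claim follows from (\ref{2.2}).

For $t>\sigma$, realize $\Lambda$ conditionally independent of $X_\sigma$ given $(X_t,\Xi)$. Then $\E[u_t|\Xi,\Lambda]=\E[u_\sigma|\Xi,\Lambda]$ and $J(\Lambda;X_\sigma|\Xi)\le J(\Lambda;X_t|\Xi)$, so the case $t=\sigma$ applies.
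\end{proof}

Next, let $h=h(X,\Xi)\in\R^N$ with $\|h\|=1$ and $\|\nn h\|<\infty$. We observe $h$ through
$$L_\tau=\tau h+w_\tau,\qquad\Xi_\tau=(\Xi,L_\tau),\qquad\tau\ge0,$$
where $w$ is another independent Brownian motion. The variable $L_\tau$ is sufficient: the conditional law of the process $(X_t)$ is the same given $\Xi_\tau$ as given $(\Xi,(L_r)_{r\le\tau})$.

Write $u_t^\tau$, $\cH(t,\tau)$ and $\cI(t,\tau)$ for the above quantities with $\Xi_\tau$ in place of $\Xi$, and let $h_t^\tau=\E[h|X_t,\Xi_\tau]$. By Bayes' formula,
\begin{equation}\label{2.8}
u_0^\tau=u_0^0+(\nn h)^*w_\tau,\qquad\cI(0,\tau)=\cI(0,0)+\tau\|\nn h\|^2.
\end{equation}
The derivative of the mutual information in a Gaussian channel is half the minimal mean square error \cite{GSV}. Apply this conditionally on $\Xi$ and on $(X_t,\Xi)$, and subtract. We get
\begin{equation}\label{2.9}
\cH(t,\tau)-\cH(t,0)=J(L_\tau;X_t|\Xi)=\frac12\int_0^\tau\big(\|h_t^r\|^2-\|\E[h|\Xi_r]\|^2\big)\d r\le\frac\tau2.
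\end{equation}
Differentiating in $t$ by means of (\ref{2.5}), we obtain for a.e.\ $t$
\begin{equation}\label{2.10}
\cI(t,\tau)-\cI(t,0)=\int_0^\tau\|\nn h_t^r\|^2\d r.
\end{equation}

\section{The energy of functions which cannot be estimated}

\begin{defn}
An \emph{$\vv$-system} $(\mu,p,X,\Xi,h)$ consists of a measure $\mu$ and a pair $(X,\Xi)$ as in Section 2, a number $p>0$ called the \emph{level}, and an $\R^N$-valued function $h(x,\xi)$ of class $W^{1,2}_{\rm loc}$ in $x$. The dimensions $d,N$ are arbitrary. We require $f_0(\cdot,\xi)$ to be smooth and positive, and:
\begin{enumerate}
\item[(S1)] $H(\nu|\mu)\le(1+\vv)I(\nu|\mu)+p$ for all $\nu$ with finite second moment;
\item[(S2)] $\cI(0)\le p$;
\item[(S3)] $\|h\|=1$, and $\|\E[h|\Xi,\Lambda]\|^2\le\vv$ whenever $J(\Lambda;X|\Xi)\le p/\vv$.
\end{enumerate}
Its \emph{energy} is $\|\nn h\|^2$. Let $\kappa(\vv)$ be the infimum of the energy over all $\vv$-systems, with $\inf\emptyset=\infty$.
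\end{defn}

Note that $\cH(0)\le3p$, and that $\kappa(\vv)$ increases as $\vv$ decreases. By the Gaussian log-Sobolev inequality,
$$H(f\mu_s|\mu_s)\le\frac s2I(f\mu_s|\mu_s)+H\big((f*\gamma_s)\mu|\mu\big).$$
Since $I$ is convex, this and (\ref{2.3}) show that
\begin{equation}\label{3.1}
\mu_s\text{ satisfies (\ref{2.1}) and (S1) with }2\vv+s\text{ in place of }\vv.
\end{equation}

The aim of this section is to prove the following result.

\begin{prp}\label{P3.2} $\kappa:=\lim_{\vv\downarrow0}\kappa(\vv)=\infty$.\end{prp}

Take $\tau=p/\vv$ in (\ref{2.8}) and (\ref{2.9}). Then (S1)--(S3) give
$$\frac\tau2(1-\vv)\le\cH(0,\tau)\le(1+\vv)(p+\tau\|\nn h\|^2)+p.$$
Hence $\kappa\ge\frac12$. \emph{For the rest of the section we assume that $\kappa<\infty$.}

We work with sequences of $\vv$-systems such that $\vv\to0$. The index is suppressed, and $o(\cdot)$, $O(\cdot)$ refer to it. Such a sequence is called \emph{bounded} if its energy is bounded, and \emph{minimizing} if its energy tends to $\kappa$. We shall repeatedly use that an $o(1)$-system has energy at least $\kappa-o(1)$.

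\begin{lem}\label{L3.3}
Consider a bounded sequence, and let $\tau/p\to\infty$ and $\vv\tau/p\to0$. Then, uniformly in $\sigma\in[\vv,1]$ and $t\in(0,2\sigma)$,
$$\kappa\big(1-2\sigma\|\nn h\|^2\big)-o(1)\le\frac{\cI(t,\tau)}\tau\le\|\nn h\|^2+o(1).$$
\end{lem}

\begin{proof}
The upper bound follows from (\ref{2.8}) and Lemma \ref{L2.1}(a).

By (\ref{2.9}) and (S3), $\cH(0,\tau)\ge\frac\tau2(1-\vv)$. Also $\cH(t,0)\le3p=o(\tau)$. So (\ref{2.5}), (\ref{2.9}) and the upper bound imply
\begin{equation}\label{3.2}
\int_0^\tau\|h_t^r\|^2\d r\ge2\cH(t,\tau)-2\cH(t,0)\ge\tau\big(1-2\sigma\|\nn h\|^2-o(1)\big).
\end{equation}

Let $t\in(2\sigma-\vv,2\sigma)$, $r\le\tau$ and $p'=(\|\nn h\|^2+1)\tau$. Suppose that $J(\Lambda;X_t|\Xi_r)\le p/(2\vv)$, and realize $\Lambda$ conditionally independent of $X$ given $(X_t,\Xi_r)$. Then
$$\E[h_t^r|\Xi_r,\Lambda]=\E[h|\Xi,L_r,\Lambda],\qquad
J((L_r,\Lambda);X|\Xi)\le\frac\tau2+\frac p{2\vv}\le\frac p\vv.$$
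By (S3), this conditional expectation has squared norm at most $\vv$. We also have $p'=o(p/\vv)$. Hence, by (\ref{3.1}),
$$\big(\mu_{(t)},\,p',\,X_t,\,\Xi_r,\,h_t^r/\|h_t^r\|\big)$$
is an $o(1)$-system whenever $\|h_t^r\|^2\ge\sqrt\vv$. In all cases we therefore have $\|\nn h_t^r\|^2\ge\kappa\|h_t^r\|^2-o(1)$, uniformly in the parameters.

Together with (\ref{2.10}) and (\ref{3.2}), this proves the lower bound for a.e.\ $t\in(2\sigma-\vv,2\sigma)$. It extends to all $t$ because $\cI'\le4\vv\cI$ by (\ref{2.6}).
\end{proof}

The next lemma says that a low rank part of the gradient may be discarded in the lower bound for the energy.

\begin{lem}\label{L3.4}
Consider a bounded sequence with $\nn h=A+B$, where $\|A\|=O(1)$ and $\E|B|_1=O(\sqrt p)$. Then $\liminf\|A\|^2\ge\kappa$.
\end{lem}

\begin{proof}
(a) Fix small constants $\sigma,\eta>0$. Take integers $n\to\infty$ with $\vv n^n\to0$, and put $\tau_i=n^ip$ for $1\le i\le n$. By (\ref{2.6}) and Lemma \ref{L3.3}, $\int_{\sigma/2}^\sigma\|\nn u_s^{\tau_i}\|^2\d s=O(\tau_i)$. Choose $s\in(\sigma/2,\sigma)$ such that the average over $i$ of $\|\nn u_s^{\tau_i}\|^2/\tau_i$ is $O(1)$.

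Let $T=T_s(X_0,X_s)$. By sufficiency, the matrices
$$G^{\tau_i}=\E[(\nn h)T|X_s,\Xi_{\tau_i}]$$
form a martingale in $i$, bounded in $L^2$. Its increments are orthogonal. So there are three consecutive values $\tau^-<\tau<\tau^+$ among the $\tau_i$ such that, with $G^\pm=G^{\tau^\pm}$, $u=u_s^\tau$ and $u^-=u_s^{\tau^-}$,
\begin{equation}\label{3.3}
\|G^+-G^-\|=o(1),\qquad\|\nn u\|^2+\|\nn u^-\|^2=O(\tau).
\end{equation}

(b) Let $Q$ be the spectral projection of $(G^-)^*G^-$ for the eigenvalues larger than $\eta^2/p$. Then $\E|Q|^2=O(p)$. We claim that
\begin{equation}\label{3.4}\|Qu\|^2=o(\tau).\end{equation}
Let $\e^{\ell(x)}$ be the ratio of the conditional densities of $X_s$ given $\Xi_\tau$ and given $\Xi_{\tau^-}$. Then $\nn\ell=u-u^-$, and $\E[\e^{\ell(x)}|\Xi_{\tau^-}]=1$ for all $x$. Both densities are Gaussian convolutions, so this identity may be differentiated twice in $x$. This gives
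$$\E\big[\nn^2\ell+\nn\ell\otimes\nn\ell\,\big|\,X_s,\Xi_{\tau^-}\big]=0.$$
Since $Q$ is a function of $(X_s,\Xi_{\tau^-})$, it follows from (\ref{3.3}) that
$$\|Q\nn\ell\|^2=-\E\<Q,\nn^2\ell\>=O(\sqrt{p\tau})=o(\tau).$$
As $\|u^-\|^2=O(\tau^-)=o(\tau)$, (\ref{3.4}) follows.

(c) The matrix $R=G^-(1-Q)$ satisfies $|R|_{\rm op}\le\eta/\sqrt p$. Hence
$$\|R\|^2=\E\<R,(A+B)T\>\le(1+2\vv)\big(\|R\|\|A\|+\eta p^{-1/2}\E|B|_1\big).$$
By (\ref{3.3}), there is a constant $C$ independent of $\eta$ and $\sigma$ such that
\begin{equation}\label{3.5}\|G^+(1-Q)\|\le\|A\|+C\sqrt\eta+o(1).\end{equation}

(d) Consider the Brownian bridge variable
$$Z=L_\tau-L_{\tau^-}-\frac{\tau-\tau^-}{\tau^+-\tau^-}(L_{\tau^+}-L_{\tau^-}).$$
It is centered Gaussian with covariance at most $\tau$, and it is independent of $(X_0,X_s,\Xi,L_{\tau^-},L_{\tau^+})$. The vector $Z-w_\tau$ depends only on $w$ and has covariance $o(\tau)$. So $\|u_0^\tau-(\nn h)^*Z\|^2=o(\tau)$ by (\ref{2.8}).

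Use Lemma \ref{L2.1}(a), and then condition on $X_s$, $\Xi$ and $(L_r)_{r\le\tau^+}$. We obtain
\begin{align*}
\|u\|^2&=\E\<u,Tu_0^\tau\>=\E\<u,(G^+)^*Z\>+o(\tau)\\
&\le\sqrt\tau\,\|Qu\|\,\|G^+\|+\sqrt\tau\,\|u\|\,\|G^+(1-Q)\|+o(\tau).
\end{align*}
Combining this with (\ref{3.4}), (\ref{3.5}) and Lemma \ref{L3.3}, we arrive at
$$\kappa\big(1-2\sigma\|\nn h\|^2\big)\le\big(\|A\|+C\sqrt\eta\big)^2+o(1).$$
The proof is finished by letting $\sigma,\eta\to0$.
\end{proof}

We now show that a minimizing sequence can be differentiated.

\begin{lem}\label{L3.5}
For every minimizing sequence $(\mu,p,X,\Xi,h)$ there is a minimizing sequence $(\mu_s,p',X',\Xi',h')$, on enlargements of the same probability spaces, such that:

$(a)$ $\|h'-\kappa^{-1/2}\nn h\|\to0$, and every row of $h'(\cdot,\xi')$ is curl-free;

$(b)$ $\vv/s\to0$ and $\|h'(1-S_s(X'))\|\to0$;

$(c)$ $p'\ge p$ and $\vv p'/p\to0$.

\noindent Here $\nn h$ is evaluated at $(X,\Xi)$, and $h'$ at $(X',\Xi')$.
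\end{lem}

\begin{proof}
Put $\tau=\vv^{-1/4}p$, $\tau^+=\vv^{-1/2}p$ and $p'=(\kappa+1)\tau^+$, so that (c) holds. Let $\sigma\to0$ so slowly that $\sigma\ge\vv^{1/20}$, and that both $\|\nn h\|^2-\kappa$ and the errors in Lemma \ref{L3.3} are $o(\sigma)$. Write $u_t=u_t^\tau$ and $\mathcal D(t)=-\tau^{-1}\partial_t\cI(t,\tau)$. Lemma \ref{L3.3} gives
\begin{equation}\label{3.6}
\|u_t\|^2=\tau(\kappa+o(1)),\qquad\int_0^{2\sigma}\mathcal D(t)\,\d t\le2\sigma\kappa^2+o(\sigma).
\end{equation}

\emph{Choice of $s$.} Let $t\in[\sigma^2,2\sigma)$ and $J(\Lambda;X_t|\Xi_\tau)\le\vv^{-1/2}\tau$. Since $\cH(0,\tau)\le\tau$, Lemma \ref{L2.1}(c) gives
$$\|\E[u_t|\Xi_\tau,\Lambda]\|^2\le16\vv^{1/2}\sigma^{-4}\tau=o(\tau).$$
Thus $(\mu_{(t)},(\kappa+1)\tau,X_t,\Xi_\tau,u_t/\|u_t\|)$ is an $o(1)$-system, and so $\|\nn u_t\|^2\ge\tau(\kappa^2-o(1))$.

Recall that $\Hess_{V_t}\le2\vv$. By (\ref{2.6}), $\mathcal D\ge\kappa^2-o(1)$ on $[\sigma^2,2\sigma)$ and $\mathcal D\ge-o(1)$ on $(0,\sigma^2)$. Hence (\ref{3.6}) provides $s\in(\sigma/2,\sigma)$ with $\mathcal D(s)\le\kappa^2+o(1)$. At this time
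$$\|\nn u_s\|^2=\tau(\kappa^2+o(1)),\qquad\E\,\Hess_{V_s}(u_s,u_s)=o(\tau).$$
By (\ref{2.3}), $(1-S_s)^2\le-s\Hess_{V_s}+4\vv$. Therefore $\|(1-S_s)u_s\|^2=o(\tau)$.

\emph{Comparison of $u_s$ and $u_0$.} We have $u_s=\E[Tu_0|X_s,\Xi_\tau]$, $0\le T\le1+2\vv$ and $\|u_s\|^2=\|u_0\|^2+o(\tau)$. It follows that $\|Tu_0\|^2=\|u_0\|^2+o(\tau)$ and $\|Tu_0-u_s\|^2=o(\tau)$. Since $T$ is symmetric and nonnegative, $(1-T)^2\le1-T^2+O(\vv)$. So $\|u_s-u_0\|^2=o(\tau)$.

Let $X'=X_s$, $\Xi'=\Xi_{\tau^+}$ and $Z=L_\tau-\frac\tau{\tau^+}L_{\tau^+}$. The vector $Z$ is centered Gaussian with covariance $v=\tau(1-\tau/\tau^+)$, and it is independent of $(X,X',\Xi')$. By (\ref{2.8}),
$$\|u_s-(\nn h)^*Z\|^2=o(\tau).$$

\emph{Definition of $h'$.} Integrating over $Z$ only, define
$$\Phi(x,\Xi')=v^{-1}\E_Z\Big[Z\otimes u_s\Big(x,\Xi,\frac\tau{\tau^+}L_{\tau^+}+Z\Big)\Big].$$
The rows of $\Phi$ are averages of gradients, so they are curl-free. Bessel's inequality in $Z$ turns the above estimates into
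$$\|\Phi-\nn h\|=o(1),\qquad\|\nn\Phi\|^2\le\kappa^2+o(1),\qquad\|\Phi(1-S_s)\|=o(1).$$
Thus $h'=\Phi/\|\Phi\|$ satisfies (a) and (b), and its energy is at most $\kappa+o(1)$.

It remains to check that we have an $o(1)$-system. Conditions (S1) and (S2) follow from (\ref{3.1}) and Lemma \ref{L3.3}. For (S3), let $J(\Lambda;X'|\Xi')\le\vv^{-1/8}p'$, where we may take $Z$ independent of $(X',\Xi',\Lambda)$. Put $P=\E[\Phi|\Xi',\Lambda]$. Then
$$v\|P\|^2=\E\<P^*Z,u_s\>\le\sqrt v\,\|P\|\,\big\|\E[u_s|\Xi_\tau,L_{\tau^+},\Lambda]\big\|.$$
By the chain rule and the independence of $Z$,
$$J((L_{\tau^+},\Lambda);X'|\Xi_\tau)\le J((L_{\tau^+},\Lambda);X'|\Xi)\le\frac{\tau^+}2+\vv^{-1/8}p'=O(\vv^{-3/8}\tau).$$
Lemma \ref{L2.1}(c) now gives $\|P\|^2=O(\vv^{5/8}s^{-2})=o(1)$.
\end{proof}

The last ingredient is algebraic. Regard $\Psi\in\R^N\otimes(\R^d)^{\otimes k}$ as a matrix with columns $\Psi_1,\dots,\Psi_d$, indexed by the last factor. We call $\Psi$ symmetric if it is invariant under permutations of the $k$ factors $\R^d$.

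\begin{lem}\label{L3.6}
Let $\Psi,\Phi$ be symmetric, and use an orthonormal basis in which $\Psi^*\Psi={\rm diag}(\lambda_1,\dots,\lambda_d)$. Then
$$\Sigma:=\sum_{a,j:\ \lambda_j>0,\ \lambda_a\le\lambda_j/k}\frac{\<\Phi_a,\Psi_j\>^2}{\lambda_j}\le\frac2k|\Phi|^2.$$
\end{lem}

\begin{proof}
Put $M_{aj}=\<\Phi_a,\Psi_j\>/\lambda_j$ for the pairs in the sum, and $M_{aj}=0$ otherwise. Let $M_l$ be the action of $M$ on the $l$-th factor. By symmetry,
$$\<\Phi,M_l\Psi\>=|M_l\Psi|^2=\Sigma,\qquad|M_l^*\Psi|^2=\sum_{a,j}M_{aj}^2\lambda_a\le\Sigma/k.$$
Operators on different factors commute. So, for $l\ne l'$,
$$\<M_l\Psi,M_{l'}\Psi\>=\<M_{l'}^*\Psi,M_l^*\Psi\>\le\Sigma/k.$$
Hence $|\sum_lM_l\Psi|^2\le2k\Sigma$, and $k\Sigma=\<\Phi,\sum_lM_l\Psi\>\le|\Phi|\sqrt{2k\Sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3.2}]
(a) \emph{A symmetric field.} Let $k=201$. Start from a minimizing sequence with function $h_0\in\R^N$, and apply Lemma \ref{L3.5} $k$ times. This gives minimizing sequences with functions $h_j\in\R^N\otimes(\R^d)^{\otimes j}$. We show by induction on $j\ge1$ that $h_j$ and $\nn h_j$ are within $o(1)$, in $L^2$, of their symmetrizations.

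The function $h_1$ is symmetric. Let $\Pi$ be the symmetrization in $j$ factors, and suppose that $\|h_j-\Pi h_j\|\to0$. Then $\Pi h_j/\|\Pi h_j\|$ defines an $o(1)$-system, so $\|\nn\Pi h_j\|^2\ge\kappa-o(1)$. Since $\Pi$ is an orthogonal projection, $\|\nn(h_j-\Pi h_j)\|\to0$.

By the curl-free property, $\nn h_j$ is also symmetric in its last two factors. This transposition and the permutations of the first $j$ factors generate all permutations. So $\nn h_j$ is asymptotically symmetric. By Lemma \ref{L3.5}(a), so is $h_{j+1}$, which completes the induction.

From now on $(\mu,p,X,\Xi,h_{k-1})$ and $(\mu_s,p',X',\Xi',h_k)$ are the last two systems, $\vv$ refers to the first of them, and $S=S_s(X')$. Let $\Psi$ be the symmetrization of $h_k$, and let $\rho=\Psi^*\Psi$ have eigenvalues $\lambda_i$. Then
\begin{equation}\label{3.7}
\begin{gathered}
\E\,\Tr\rho\to1,\qquad\|\nn\Psi\|^2\to\kappa,\qquad\|\Psi(1-S)\|\to0,\\
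\E\sum_{a,i}|\partial_a\Psi_i-\partial_i\Psi_a|^2\to0.
\end{gathered}
\end{equation}

By Lemma \ref{L3.5}(c), $h_{k-1}$ still defines a minimizing sequence at level $p'$. For fixed $\eta>0$, write $\nn h_{k-1}=A+B$, where $B$ collects the singular values larger than $\eta/\sqrt{p'}$. Then $\E|B|_1=O(\sqrt{p'})$, so Lemma \ref{L3.4} gives $\|B\|\to0$. Singular values are $1$-Lipschitz from the Hilbert-Schmidt norm to $\ell^2$, and $\|\Psi-\kappa^{-1/2}\nn h_{k-1}\|\to0$. Therefore
\begin{equation}\label{3.8}
\E\sum_i\lambda_i1_{\{\lambda_i>\eta/p'\}}\to0\qquad\text{for every }\eta>0.
\end{equation}

(b) \emph{Spectral cut-offs.} For $y>0$ let
$$\omega_y=\rho(\rho+y)^{-1},\qquad r(y)=\|\omega_y\|^2,$$
and let $P_y$ be the spectral projection of $\rho$ for $[0,y/k^2)$. Since $\int_0^\infty\omega_y^2\,\d y=\rho$, (\ref{3.7}) gives $\int_0^\infty r(y)\d y\to1$ and
\begin{equation}\label{3.9}
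\int_0^\infty\|\omega_y(1-S)\|^2\d y\to0,\qquad\int_0^\infty\E\,\Tr(1-P_y)\,\d y\to k^2.
\end{equation}

To estimate $\nn\omega_y$ at a given point, use a fixed basis diagonalizing $\rho$ at that point. Put $c_{aij}=\<\partial_a\Psi_i,\Psi_j\>/\sqrt{\lambda_j}$, with $c_{aij}=0$ if $\lambda_j=0$. By Bessel's inequality,
$$\sum c_{aij}^2\le|\nn\Psi|^2,\qquad\sum(c_{aij}-c_{iaj})^2\le\sum_{a,i}|\partial_a\Psi_i-\partial_i\Psi_a|^2.$$
We have $\partial_a\omega_y=y(\rho+y)^{-1}(\partial_a\rho)(\rho+y)^{-1}$ and $\partial_a\rho_{ij}=\sqrt{\lambda_j}\,c_{aij}+\sqrt{\lambda_i}\,c_{aji}$. Hence
$$|\partial_a\omega_y|^2\le4\sum_{i,j}\frac{\lambda_j}{(\lambda_j+y)^2}\,c_{aij}^2.$$
The weight $\lambda_j(\lambda_j+y)^{-2}$ has integral at most $1$ over $y>0$. Its integral over $y>k^2\lambda_a$ is at most $1_{\{\lambda_a\le\lambda_j/k\}}+1/k$. Moreover, Lemma \ref{L3.6} with $\Phi=\partial_i\Psi$ gives
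$$\sum_{\lambda_a\le\lambda_j/k}c_{aij}^2\le\frac4k|\nn\Psi|^2+2\sum(c_{aij}-c_{iaj})^2.$$
Letting $P_y$ act on the derivative index, we conclude from (\ref{3.7}) that
\begin{equation}\label{3.10}
\int_0^\infty\|\nn\omega_y\|^2\d y\le4\kappa+o(1),\qquad
\int_0^\infty\|(\nn\omega_y)P_y\|^2\d y\le\frac{20\kappa}k+o(1).
\end{equation}

(c) \emph{Choice of $y$.} Put $y_0=1/(4p')$. By (\ref{3.8}),
$$\int_{y_0}^\infty r(y)\,\d y=\E\sum_i\frac{\lambda_i^2}{\lambda_i+y_0}\to0.$$
Also $\int_0^{y_0}r1_{\{r<p'\}}\d y\le\frac14$. So eventually $\int r1_{\{r\ge p'\}}\d y\ge\frac12$.

Apply Markov's inequality for the measure $r(y)\d y$ to the four integrands in (\ref{3.9}) and (\ref{3.10}). There is $y$ with $r:=r(y)\ge p'$ at which each integrand is at most $10r$ times its integral. Define
$$g=\omega_y/\sqrt r,\qquad A=(\nn g)P_y,\qquad B=(\nn g)(1-P_y).$$
Then $\|g\|=1$, $\|\nn g\|=O(1)$ and
\begin{equation}\label{3.11}
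\|A\|^2\le\frac{200\kappa}k+o(1),\qquad\E|B|_1\le\|\nn g\|\big(\E\,\Tr(1-P_y)\big)^{1/2}=O(\sqrt r).
\end{equation}

(d) \emph{The contradiction.} We claim that $(\mu_s,r,X',\Xi',g)$ is an $o(1)$-system. Since $r\ge p'$, only (S3) needs proof. Let $J(\Lambda;X'|\Xi')\le r\sqrt{s/\vv}$ and $P=\E[\omega_y|\Xi',\Lambda]$. Then $0\le P\le1$ and $\|P\|^2\le r$.

Given $(X',\Xi',\Lambda)$, sample $X^\circ$ from $\mu_{s,X'}$. By data processing, its law given $(\Xi',\Lambda)$ has mean entropy at most $3r+r\sqrt{s/\vv}$ relative to $\mu$. So (\ref{2.3}) and (\ref{2.2}) give
$$\|PS\|^2\le2\E\,\Tr(PSP)\le\frac2s\E|PX^\circ|^2\le\frac{8\vv}s\big(4+\sqrt{s/\vv}\big)r=o(r).$$
By the choice of $y$, $\|\omega_y(1-S)\|^2=o(r)$. Therefore
$$\|P\|^2=\E\<PS,\omega_y\>+\E\<P,\omega_y(1-S)\>=o(r),$$
which proves the claim.

Lemma \ref{L3.4} and (\ref{3.11}) now yield $\kappa\le200\kappa/201$. This is impossible, since $\frac12\le\kappa<\infty$.
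\end{proof}

\section{Proofs of Theorem \ref{T1.1} and Corollaries}

We use the following standard facts; see \cite{OV,V}. Under (\ref{K}), for measures with finite second moments, $H(\cdot|\mu)$ is $(-K)$-convex along $W_2$-geodesics, and the HWI inequality
\begin{equation}\label{HWI}H\le W_2\sqrt I+\frac K2W_2^2\end{equation}
holds. The inequality $H\le CI$ implies $W_2^2\le4CH$. In particular, $W_2\le\sqrt I/\alpha$ if the reference measure has curvature at least $\alpha>0$.

\begin{proof}[Proof of Theorem \ref{T1.1}]
(a) By Proposition \ref{P3.2}, fix $\vv_1\in(0,\frac12]$ with $\kappa(\vv_1)>16$. Put $\vv=\vv_1^3/800$ and $c=\vv^2/4$. After a translation and a dilation we may assume that $m=0$, $a^2=\vv/2$ and $K\le\vv/2$.

For small $\eta>0$, the measure $\mu*\gamma_\eta$ satisfies the assumptions of Section 2. The log-Sobolev inequality passes to the limit $\eta\to0$. So it suffices to prove that $H\le2I$ for $\mu$ as in Section 2.

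Let
$$p_0=\sup\big\{W_2(\nu,\mu)^2-I(\nu|\mu)\big\}\ge0,$$
where $\nu$ ranges over the measures with finite second moment. By (\ref{2.2}), $W_2^2\le8\vv(H+d)$. If $W_2^2\ge I$, then $H\le2W_2^2$ by (\ref{HWI}), and hence $W_2^2\le d$. Thus $p_0<\infty$. By (\ref{HWI}) again,
$$H(\nu|\mu)\le(1+\vv)I(\nu|\mu)+p_0.$$
It remains to show that $p_0=0$.

(b) Suppose that $p_0>0$. Choose $\nu$ such that $W:=W_2(\nu,\mu)$ satisfies $W^2-I(\nu|\mu)\ge p_0/2$. Then
$$I(\nu|\mu)\le W^2,\qquad H(\nu|\mu)\le2W^2,\qquad p_0\le2W^2.$$
Let $s=\vv_1/4$. Define $\nu_s$ and $\nu_{s,y}$ in the same way as for $\mu$, and let $\tilde\nu=\int\mu_{s,y}\,\nu_s(\d y)$. The curvature of $\mu_{s,y}$ gives
$$W_2(\nu_{s,y},\mu_{s,y})\le\frac{s\sqrt{I(\nu_{s,y}|\mu_{s,y})}}{1-\vv s},\qquad
W_2(\mu_{s,y},\mu_{s,y'})\le\frac{|y-y'|}{1-\vv s}.$$
Since $\int I(\nu_{s,y}|\mu_{s,y})\nu_s(\d y)=I(\nu|\mu)$, it follows that
$$W\le W_2(\nu,\tilde\nu)+W_2(\tilde\nu,\mu)\le\frac{sW+W_2(\nu_s,\mu_s)}{1-\vv s}.$$
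Therefore $W_2(\nu_s,\mu_s)\ge(1-2s)W$.

(c) Let $(Y_0,Y_1)$ be an optimal coupling of $\mu$ and $\nu$. Put $D=Y_1-Y_0$ and $Y_q=Y_0+qD$ for $q\in[0,1]$. The laws of $Y_q+B_s$ join $\mu_s$ to $\nu_s$, and they solve the continuity equation with velocity $\E[D|Y_q+B_s]$. By the Benamou-Brenier inequality and (b), there is $q$ such that
$$\|\E[D|Y_q+B_s]\|^2\ge(1-4s)W^2.$$
By displacement semiconvexity, the law of $Y_q$ has entropy at most $3W^2$ relative to $\mu$.

Let $X_t=Y_q+B_t$ and $D_t=\E[D|X_t]$, with trivial $\Xi$. By (\ref{2.5}),
$$\int_0^s\|\nn D_t\|^2\d t\le4sW^2,\qquad\int_0^s\cI(t)\,\d t\le6W^2.$$
Since $s\le\frac18$, there is $t\in(0,s)$ such that
$$\|D_t\|^2\ge\frac{W^2}2,\qquad\|\nn D_t\|^2\le8W^2,\qquad\cI(t)\le p:=\frac{12W^2}s.$$

Let $J(\Lambda;X_t)\le p/\vv_1=48W^2/\vv_1^2$, and realize $\Lambda$ conditionally independent of $(Y_0,Y_1)$ given $X_t$. Then $\E[D_t|\Lambda]=\E[Y_1-Y_0|\Lambda]$. By (\ref{2.2}) and data processing,
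$$\|\E[D_t|\Lambda]\|^2\le8\vv\Big(2W^2+\frac{48W^2}{\vv_1^2}\Big)\le\frac{\vv_1W^2}2\le\vv_1\|D_t\|^2.$$
In view of (\ref{3.1}) and $p\ge p_0$, we have constructed an $\vv_1$-system $(\mu_t,p,X_t,\Xi,D_t/\|D_t\|)$ with energy at most $16$. This contradicts the choice of $\vv_1$. Hence $p_0=0$.
\end{proof}

For the corollaries we need \cite[Theorem 1.2]{M10}, in the following form. Assume (\ref{K}). Suppose that the $r$-neighborhood of every set of measure at least $\frac12$ has measure at least $1-\e^{-\alpha(r)}$, where $\alpha$ is continuous and increasing, and $\alpha(r)\ge Kr^2$ for large $r$. Then the boundary measure satisfies
\begin{equation}\label{MIL}
\mu^+(A)\ge\min\Big\{\frac{c\,v\log(1/v)}{\alpha^{-1}(\log(1/v))},\ c(K,\alpha)\Big\},\qquad v=\mu(A)\wedge\mu(A^c),
\end{equation}
where $c>0$ is universal and $c(K,\alpha)>0$ depends only on $K$ and $\alpha$.

We also use the known consequences of
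\begin{equation}\label{ISO}\mu^+(A)\ge c_1v\log^{1-1/\theta}(1/v).\end{equation}
For $\theta=2$ it implies the log-Sobolev inequality. For $\theta>2$ it implies (\ref{T}), the Poincar\'e inequality and (\ref{SP}). All constants depend only on $c_1$ and $\theta$; see \cite{M12} and references within, and \cite{W00} for (\ref{SP}).

\begin{proof}[Proof of Corollary \ref{C1.2}]
Let $a^2=1/(2\lambda)$ and $\varphi(z)=\log\mu(\e^{\<z,\cdot\>})$. Then $\varphi(z)\le b+a^2|z|^2/2$. Let $z_0$ maximize $\varphi(z)-a^2|z|^2$. Comparing with $z=0$, we get $a^2|z_0|^2\le2b$, $\varphi(z_0)\ge0$ and $\varphi(\pm z_0)\le2b$.

The measure $\tilde\mu=\e^{\<z_0,\cdot\>-\varphi(z_0)}\mu$ satisfies (\ref{K}), and the choice of $z_0$ gives
$$\log\tilde\mu(\e^{\<z,\cdot\>})\le2a^2\<z_0,z\>+a^2|z|^2.$$
So Theorem \ref{T1.1} applies to $\tilde\mu$, with $2a^2$ in place of $a^2$, provided $C_0\ge1/c$.

We have $H(\nu|\tilde\mu)=H(\nu|\mu)-\nu(\<z_0,\cdot\>)+\varphi(z_0)$. The entropy inequality for $\mu$ and for $\tilde\mu$ therefore gives
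$$H(\nu|\tilde\mu)\le2H(\nu|\mu)+4b,\qquad H(\nu|\mu)\le2H(\nu|\tilde\mu)+6b.$$
Moreover, $I(\nu|\tilde\mu)\le2I(\nu|\mu)+4b/a^2$ and $W_2(\nu,\mu)\le W_2(\nu,\tilde\mu)+W_2(\mu,\tilde\mu)$. This proves (\ref{DEF}).

For the last assertion we may assume $\lambda=1$ and $K=1/C_0$. Apply the second inequality in (\ref{DEF}) to $\mu$ conditioned on a set and on the complement of its $r$-neighborhood. This gives concentration with $\alpha(r)=r^2/(2C)-2b-\log2$. If $C_0\ge4C$, then (\ref{MIL}) yields (\ref{ISO}) with $\theta=2$ and a constant depending only on $b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.3}]
In this proof the constants depend only on $K$, $\delta$ and the constants in the hypothesis. We may assume that $\mu$ is centered.

Assume (4). By Young's inequality, the quantity $b$ in Corollary \ref{C1.2} is at most $C\lambda^{\theta/(\theta-2)}$ for all $\lambda\ge1$. Taking $\lambda=1+C_0K+H(\nu|\mu)^{1-2/\theta}$ in (\ref{DEF}), we obtain
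\begin{equation}\label{4.4}W_2(\nu,\mu)\le C\big(1+H(\nu|\mu)\big)^{1/\theta}.\end{equation}
For a $1$-Lipschitz function $F$, apply this to $\mu$ conditioned on $\{F-\mu(F)\ge r\}$. We get $\mu(F-\mu(F)\ge r)\le\exp[1-(r/C)^\theta]$. The same holds for $-F$, and (3) follows.

Since (2) also implies (\ref{4.4}), it implies (3). Clearly (3) implies (4). As $\theta>2$, (3) and (\ref{MIL}) give (\ref{ISO}), and hence (1) and (2).

Finally, assume (1). By (\ref{SP}) and the Schwarz inequality, there is $v_0>0$ such that
$$\mu(f^2)\le C\log^{-\delta}(1/v)\,\mu(|\nn f|^2)\quad\text{whenever }\mu(f\ne0)\le v\le v_0.$$
Let $v(t)=\mu(F-\mu(F)>t)$. The Poincar\'e inequality gives $v(t)\le v_0$ for $t\ge C$. For such $t$, the choice $f=(F-\mu(F)-t)^+\wedge l$ shows that $v(t+l)\le v(t)/2$ for $l=C\log^{-\delta/2}(1/v(t))$. Since $1-\delta/2=1/\theta$, iteration gives $v(Cn^{1/\theta})\le2^{-n}$ for all $n\ge1$. This proves (3).
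\end{proof}

\begin{thebibliography}{99}

\bibitem{B} P. Bizeul, \emph{On the log-Sobolev constant of log-concave vectors,} arXiv:2306.12997.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, \emph{Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture,} arXiv:2610.05474.

\bibitem{CW} X. Chen and F.-Y. Wang, \emph{Optimal integrability condition for the log-Sobolev inequality,} Q. J. Math. 58(2007), 17--22.

\bibitem{CCSW} Y. Chen, S. Chewi, A. Salim and A. Wibisono, \emph{Improved analysis for a proximal algorithm for sampling,} Conference on Learning Theory, 2022.

\bibitem{E} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme,} Geom. Funct. Anal. 23(2013), 532--569.

\bibitem{EMN} R. S. Ellis, J. L. Monroe and C. M. Newman, \emph{The GHS and other correlation inequalities for a class of even ferromagnets,} Comm. Math. Phys. 46(1976), 167--182.

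\bibitem{F} M. Fathi, \emph{Stein kernels and moment maps,} Ann. Probab. 47(2019), 2172--2185.

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels,} IEEE Trans. Inform. Theory 51(2005), 1261--1282.

\bibitem{KP} B. Klartag and E. Putterman, \emph{Spectral monotonicity under Gaussian convolution,} Ann. Fac. Sci. Toulouse Math. 32(2023), 939--967.

\bibitem{LZ} S. Li and I. Zadik, \emph{Functional inequalities from the fundamental limits of Bayesian estimation,} arXiv:2611.05831.

\bibitem{M10} E. Milman, \emph{Isoperimetric and concentration inequalities: equivalence under curvature lower bound,} Duke Math. J. 154(2010), 207--239.

\bibitem{M12} E. Milman, \emph{Properties of isoperimetric, functional and transport-entropy inequalities via concentration,} Probab. Theory Relat. Fields 152(2012), 475--507.

\bibitem{OA} OpenAI, \emph{A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures,} preprint, September 2026, github.com/openai/math.

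\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,} J. Funct. Anal. 173(2000), 361--400.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New,} Springer, Berlin, 2009.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds,} Probab. Theory Relat. Fields 109(1997), 417--424.

\bibitem{W00} F.-Y. Wang, \emph{Functional inequalities for empty essential spectrum,} J. Funct. Anal. 170(2000), 219--245.

\bibitem{W01} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities: conditions and counterexamples,} J. Operator Theory 46(2001), 183--197.

\bibitem{W08} F.-Y. Wang, \emph{From super Poincar\'e to weighted log-Sobolev and entropy-cost inequalities,} J. Math. Pures Appl. 90(2008), 270--285.

\end{thebibliography}
\end{document}
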